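\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\tv}{\tilde v}
\newcommand{\tw}{\tilde w}
\newcommand{\tz}{\tilde z}
\newcommand{\tO}{\widetilde O}
\newcommand{\tX}{\widetilde X}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\bG}{\overline G}

\newtheorem{defi}{\bf Definition}[section]
\newtheorem{theo}[defi]{\bf Theorem}
\newtheorem{lemma}[defi]{\bf Lemma}
\newtheorem{coro}[defi]{\bf Corollary}
\newtheorem{pro}[defi]{\bf Proposition}
\newenvironment{dem}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

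\title{On a conjecture by Grishkov and Zavarnitsine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\vspace{-1.5cm}

\begin{abstract}
We classify the minimal extensions of finite simple noncyclic Moufang loops by abelian groups. This settles a conjecture of Grishkov and Zavarnitsine \cite{GZ3}. Their list misses exactly one infinite series: the loops of octonions of norm one, taken modulo scalars, over the Witt vectors of length two over $\F_q$, $q\geq 3$. The main step is a coordinatization of such extensions by local rings.
\end{abstract}

{\small\sl Keywords: Moufang loop, Paige loop, group with triality, coordinatization, Cayley bimodule, Witt vectors}

\section{Introduction.}

Classical results of Schafer and Jacobson \cite{Sc,J} show that a finite-dimensional simple alternative algebra has very few nonassociative representations. Over an algebraically closed field, the irreducible unital ones are the two-dimensional Cayley bimodule over the $2\times2$ matrices and the regular bimodule over the octonions. Carlsson \cite{C} proved an analogue for Malcev algebras. L\'opez Sol\'{\i}s and Shestakov \cite{LS} turned this rigidity into a coordinatization theorem for alternative algebras containing $M_2(F)$. They separate the associative part of the algebra from its Cayley part, read coordinates from products of pairs of Cayley elements, and derive from alternativity the Pl\"ucker relations among these coordinates.

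\medskip

Here we prove analogous results for loops. A loop is called {\em Moufang} if it satisfies
$$
(xy)(zx)=(x(yz))x.
$$
Let $\OO(R)$ be the split octonion algebra over a commutative ring $R$, with norm $n$ and trace $t$. Then
$$
M(R)=\{x\in\OO(R)\,|\,n(x)=1\}/\{\lambda\in R\,|\,\lambda^2=1\}
$$
is a Moufang loop. The {\em Paige loops} $M(q)=M(\F_q)$ are simple \cite{P}, and by Liebeck's theorem \cite{L} every other finite simple Moufang loop is a group.

Consider an exact sequence of Moufang loops
\begin{equation}\label{ext}
1\to U\to E\to Q\to 1,
\end{equation}
where $U$ is an abelian group. It is a {\em minimal extension} of $Q$ if no nontrivial proper subgroup of $U$ is normal in $E$. It is {\em nontrivial} if $E$ is neither a group nor the direct product $U\times Q$. Grishkov and Zavarnitsine constructed several series of nontrivial minimal extensions of finite simple noncyclic loops and conjectured that there are no others \cite[Conjecture 1]{GZ3}. We determine all such extensions, with no restriction on the characteristic or on the size of the field. The conjecture is true when $Q$ is a group and when $Q=M(2)$. For each $q\geq3$ the loop $M(q)$ has exactly one further extension, namely $M(W_2(\F_q))$, where $W_2$ denotes Witt vectors of length two. The full list is given in the Main Theorem \ref{main}.

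\smallskip

That Witt vectors produce nonsplit extensions is familiar for Chevalley groups (see \cite{McN,V}), and most of our work goes into proving that nothing else occurs. This involves the second cohomology of the adjoint module of $P\Omega_8^+(q)$, which has been studied under restrictions on the characteristic and on $q$ in \cite{UGA}. We avoid such restrictions by a coordinatization. Pairs of lifted reflections play the part of the pairs of Cayley elements in \cite{LS}: their conjugacy classes form a set $R$, and one identity on four vectors makes $R$ a ring, which determines the extension. The general idea of extracting coordinates from reflections goes back to Bachmann \cite{B}.

\smallskip

Section 2 collects facts on groups with triality. In Section 3 we separate associative modules from Cayley modules and treat the case when $Q$ is a group. Section 4 determines the modules for Paige loops. The coordinate ring is constructed in Section 5 and applied in Section 6. The Main Theorem is proved in Section 7, and Sections 8--9 contain examples and questions.

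\smallskip

All loops and groups below are finite, $p$ is a prime, and $k$ is the algebraic closure of $\F_p$. We use standard facts on orthogonal groups \cite{T}, groups of Lie type \cite{GLS} and group cohomology \cite{Br}.

\section{Definitions and known results}

Let $S=\la\s,\rho\ra$ be the symmetric group of degree 3, with $\s^2=\rho^3=1$. A group $G$ on which $S$ acts is a {\em group with triality} if
$$
[g,\s][g,\s]^{\rho}[g,\s]^{\rho^2}=1\quad\text{for all } g\in G.
$$
The set $\M(G)=\{[g,\s]\,|\,g\in G\}$, with the product $m\cdot m'=m^{-\rho}m'm^{-\rho^2}$, is then a Moufang loop of order $|G:C_G(\s)|$. We write $GS$ for the semidirect product, and $Z_S(G)$ for the largest normal subgroup of $G$ centralized by $S$. An {\em $S$-subgroup} is an $S$-invariant subgroup. The group $H=[G,S]$ satisfies $[H,S]=H$ and $\M(H)=\M(G)$.

\begin{pro}\label{doro}{\rm \cite{D,L}; see also \cite{GZ1} and \cite[Section 3]{GZ2}.}
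\begin{itemize}
\item[(a)] For every Moufang loop $E$ there is a group with triality $G(E)$ with the following property. It has loop $E$, it satisfies $[G(E),S]=G(E)$ and $Z_S(G(E))=1$, and whenever $G=[G,S]$ and $\M(G)\cong E$, the subgroup $Z_S(G)$ is central and $G/Z_S(G)\cong G(E)$.
\item[(b)] If $N$ is a normal $S$-subgroup of $G$, then $\M(N)$ is normal in $\M(G)$, with quotient $\M(G/N)$. Every epimorphism $E\to Q$ is induced by an $S$-epimorphism $G(E)\to G(Q)$. Every subloop of $\M(G)$ is the loop of an $S$-subgroup.
\item[(c)] For any group $Q$, the group $Q^3$ with $S$ permuting the factors has triality and $\M(Q^3)\cong Q$. If $Q$ is a nonabelian simple group, then $G(Q)=Q^3$. If $Q=M(q)$, then $G(Q)=P\Omega_8^+(q)$, and $S$ acts by graph automorphisms.
\end{itemize}
\end{pro}

The Schur multiplier of $P\Omega_8^+(q)$ is trivial if $q\geq4$ is even. Otherwise it is a four-group, on which $S$ acts irreducibly \cite[Chapter 6]{GLS}. In particular,
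\begin{equation}\label{mult}
\text{$S$ centralizes no nontrivial quotient of this multiplier.}
\end{equation}

\subsection{Modules with triality}

An $S$-module has triality if and only if it is annihilated by $\sum_{s\in S}{\rm sgn}(s)s$. This property passes to submodules, quotients and scalar extensions.

\begin{lemma}\label{orbit}
Let $Y=\bigoplus Y_\omega$ be a module with triality, where $S$ permutes the nonzero summands $Y_\omega$. Then no summand has trivial stabilizer. If the stabilizer of $Y_\omega$ has order $2$, it acts trivially on $Y_\omega$.
\end{lemma}
\begin{dem}
Apply $\sum{\rm sgn}(s)s$ to $y\in Y_\omega$ and take the component in $Y_\omega$.
\end{dem}

Let $N$ be a normal $S$-subgroup of a group $G$ with triality, and put $\bG=G/N$. The equality $|\M(G)|=|\M(N)|\,|\M(\bG)|$ shows that
\begin{equation}\label{cover}
C_G(\s)\ \text{maps onto}\ C_{\bG}(\s).
\end{equation}

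\begin{lemma}\label{rigid}
Suppose that $N$ is an elementary abelian $p$-group such that
\begin{itemize}
\item[{\rm(R1)}] $N\otimes k$ has a basis permuted by $S$, with orbits of length $1$ or $3$;
\item[{\rm(R2)}] if $p=2$, then $C_{\bG}(\s)$ fixes no nonzero element of $C_N(\s)/[N,\s]$.
\end{itemize}
Let $G'$ be a second $S$-equivariant extension of $\bG$ by the same module $N$, which either has triality or equals $N\rtimes\bG$. If $GS$ and $G'S$ have the same class in $H^2(\bG S,N)$, then $G$ and $G'$ are $S$-isomorphic.
\end{lemma}
\begin{dem}
Identify $G'S$ with $GS$. We obtain a second complement $S'=\la\s',\rho'\ra$ to $G$, congruent to $S$ modulo $N$, and \eqref{cover} holds for $\s'$ too. We must show that $S'$ is conjugate to $S$ under $N$.

Write $\s'=x\s$ with $x\in N$. If $p$ is odd, the involutions $\s$ and $\s'$ are $N$-conjugate. If $p=2$, then $x\in C_N(\s)$. By \eqref{cover}, each $c\in C_G(\s)$ takes $\s'$ to an $N$-conjugate of $\s'$, so $c$ fixes $x$ modulo $[N,\s]$. By (R2), $x\in[N,\s]$, and again $\s'\in\s^N$. In the same way $\s'^{\rho'}\in(\s^\rho)^N$. Finally, (R1) gives $|N:C_N(S)|=|[N,\s]|^2$, so $\s^N\times(\s^\rho)^N$ is a single $N$-orbit.
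\end{dem}

\section{Associative and Cayley modules}

From now on \eqref{ext} is a nontrivial minimal extension of a simple noncyclic loop $Q$, and $G=G(E)$.

\begin{lemma}\label{reduce}
The group $G$ is perfect. It has an elementary abelian normal $S$-subgroup $N$, irreducible as a $GS$-module, such that $\M(N)=U$. The group $\bG=G/N$ is an extension of $G(Q)$ by a central subgroup on which $S$ acts trivially. If $Q=M(q)$, then $\bG=P\Omega_8^+(q)$.
\end{lemma}
\begin{dem}
Let $K$ be the kernel of $G\to G(Q)$, so that $\M(K)=U\neq1$. Choose a minimal normal $S$-subgroup $N$ of $G$ inside $K$. Since $Z_S(G)=1$, we have $\M(N)\neq1$, and so $\M(N)=U$. The group $G(U)$ is a section of $U^3$, hence abelian. By Proposition \ref{doro}(a), $[N,S]$ is a nontrivial nilpotent normal subgroup of $N$. As $N$ is characteristically simple, it is elementary abelian.

We have $\M(K/N)=1$, so $S$ centralizes $K/N$, and then so does $[\bG,S]=\bG$. Since $G(Q)$ is perfect, $G=[G,G]K$. Thus $S$ centralizes $G/[G,G]N$, which forces $G=[G,G]N$. If $N\not\leq[G,G]$, then $G=N\times[G,G]$ and $E=U\times Q$. Hence $G$ is perfect. The last claim follows from \eqref{mult}.
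\end{dem}

We let $p$ be the exponent of $N$, and $Y$ an irreducible summand of the $\bG S$-module $N\otimes k$. All other summands are Galois conjugates of $Y$, and $Y$ determines $N$.

The next proof is the counterpart of the decomposition into associative and Cayley bimodules in \cite{LS}. The bound on the dimension of a tensor cube with triality is due to Grishkov and Zavarnitsine \cite[Section 5]{GZ3}.

\begin{pro}\label{group}
Let $Q$ be a nonabelian simple group. Then $Q$ is isomorphic to $PSL_2(p^f)$ or to $A_5$, and the loop $E$ is determined up to isomorphism by $Q$ and $p$.
\end{pro}
\begin{dem}
Let $\tQ$ be the universal cover of $Q$. Then $\bG$ is an $S$-quotient of $\tQ^3$; let $\s$ interchange the first two factors. The homogeneous components of $Y$ over $\tQ^3$ have types $Y_1\otimes Y_2\otimes Y_3$. By Lemma \ref{orbit}, in each type two of the $Y_i$ are isomorphic.

If $Y_1\cong Y_2\not\cong Y_3$, then $\s$ acts trivially on that component, and hence so does $[\tQ^3,\s]=\tQ\times\tQ\times1$. If all three are isomorphic, then $Y=Y_1^{\otimes3}\otimes J$ for an irreducible $S$-module $J$. Choose a basis $y_i$ of $Y_1$ and apply Lemma \ref{orbit} to the summands $y_i\otimes y_j\otimes y_l\otimes J$. We get $\dim Y_1\leq2$, and $J$ is trivial if $\dim Y_1=2$. This leaves two cases.

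\smallskip
{\em The associative case:} either $N$ is central, or $N=N_1\oplus N_2\oplus N_3$, where $N_i$ is the commutator of $N$ with the $i$-th factor and is centralized by the other two. For central $N$ put $N_i=1$. Let $G_i$ be the last term of the derived series of the subgroup of $G$ that lies over the image of the $i$-th factor. The $G_i$ are perfect and normal, and $G=G_1G_2G_3$. The group $G_2$ acts on the quasisimple group $G_1/N_1$ trivially modulo its center, hence trivially. By symmetry, $[G_1,G_2]\leq N_1\cap N_2=1$. So the $G_i$ commute pairwise.

For $g\in G_3$, the triality identity gives $[g,\s]\in G_3\cap G_1G_2\leq Z(G_3)$. As $G_3$ is perfect, $\s$ centralizes it. Therefore $G$ is an $S$-quotient of $G_3^3$, and $E$ is a quotient of the group $G_3$. This is excluded.

\smallskip
{\em The Cayley case:} $Y=Y_1^{\otimes3}$ with $\dim Y_1=2$. By Dickson's classification of the finite subgroups of $PGL_2(k)$, the group $Q$ is $PSL_2(p^f)$ or $A_5$, and its embedding is unique up to conjugacy and automorphisms of $Q$. So the module $N$ is determined by $Q$ and $p$, up to these automorphisms.

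The K\"unneth formula gives $H^i(\tQ^3,N)=0$ for $i\leq2$. Since the kernel of $\tQ^3\to\bG$ is central and $N^{\bG}=0$, inflation-restriction gives the same for $\bG$. Hence $H^2(\bG S,N)=0$. Condition (R1) is clear. Condition (R2) holds because the third factor centralizes $\s$ and has no trivial composition factor on $N$. By Lemma \ref{rigid}, $G\cong N\rtimes\bG$. The subgroup $C_{\bG}(N)$ is central in $\bG$, hence centralized by $S$, and so it lies in $Z_S(G)=1$. Thus $\bG$ is the image of $\tQ^3$ in $GL(N)$, and $G$ is determined by $N$.
\end{dem}

\section{Modules for Paige loops}

Let $\Gamma=P\Omega_8^+(q)$. Its roots are $\pm\varepsilon_i\pm\varepsilon_j$, with root subgroups $X_\alpha=\{x_\alpha(c)\}$ and simple roots
$$
\alpha_1=\varepsilon_1-\varepsilon_2,\quad \alpha_2=\varepsilon_2-\varepsilon_3,\quad \alpha_3=\varepsilon_3-\varepsilon_4,\quad \alpha_4=\varepsilon_3+\varepsilon_4.
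$$
The group $S$ permutes $\alpha_1,\alpha_3,\alpha_4$, and $\s$ fixes $\alpha_1$. It fixes the highest root $\theta=\varepsilon_1+\varepsilon_2$ and permutes each of the two orthogonal triples
$$
\beta_i=\alpha_2+\alpha_i,\qquad\gamma_i=\theta-\beta_i\qquad(i=1,3,4).
$$
Let $P_i$ be the maximal parabolic subgroup corresponding to $\alpha_i$, and $\U_i$ its unipotent radical.

The {\em adjoint module} of $\Gamma S$ is the Lie algebra of ${\rm Spin}_8$ over $\F_q$ modulo its center. It is irreducible, of dimension 28 for odd $q$ and 26 for even $q$. The images of the root vectors and simple coroots of a Chevalley basis provide a basis as in (R1). In particular, this module has triality.

For odd $p$ the loop $M(2)$ embeds in $M(p)$ (see \cite[Section 7]{GZ3}). By Proposition \ref{doro} and \eqref{mult}, $P\Omega_8^+(2)$ is therefore an $S$-subgroup of $P\Omega_8^+(p)$.

\begin{pro}\label{modules}
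Let $N$ be an irreducible $\F_p[\Gamma S]$-module with triality on which $\Gamma$ acts nontrivially. Then one of the following holds.
\begin{itemize}
\item[(a)] $p$ divides $q$, and $N$ is the adjoint module.
\item[(b)] $q=2$, $p$ is odd, and $N$ is the restriction of the adjoint module of $P\Omega_8^+(p)S$. In this case $H^2(\Gamma S,N)=0$.
\end{itemize}
\end{pro}
\begin{dem}
Let $Y$ be an irreducible summand of $N\otimes k$; then $Y^\Gamma=0$.

\smallskip
{\em Suppose that $p$ divides $q$.} Since $[\Gamma,\s]=\Gamma$, Lemma \ref{orbit} shows that $\rho$ fixes each homogeneous component of $Y$ over $\Gamma$. By Steinberg's theorem, $Y=L(\lambda)\otimes J$, where $J$ is an irreducible $S$-module and $\lambda$ is a $q$-restricted $S$-invariant weight. In coordinates, $\lambda=(a+2b,a+b,b,0)$ with $a,b\geq0$. The group $S$ permutes the weight spaces of $Y$ for the algebraic group.

The Weyl conjugate $(0,a+2b,a+b,b)$ of $\lambda$ takes the values $-a-2b$, $a$, $a+2b$ on the coroots of $\alpha_1,\alpha_3,\alpha_4$. If $b>0$, its stabilizer in $S$ is trivial. Hence $b=0$. Now consider the three commuting subgroups $SL_2$ with roots $\beta_i$. Under their product, a highest weight vector generates a module with quotient $L(a)^{\otimes3}$. If $L(a)$ had three different weights, we would get a weight $\lambda-i\beta_1-j\beta_3-l\beta_4$ of $Y$ with distinct $i,j,l$, again with trivial stabilizer. So $\dim L(a)=2$ and $a$ is a power of $p$. Thus $L(\lambda)$ is a Frobenius twist of the adjoint module. Lemma \ref{orbit}, applied to the weight $a\alpha_1$, shows that $J$ is trivial. This proves (a).

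\smallskip
{\em Suppose that $p$ does not divide $q$.} Some nontrivial character of $X_\theta$ occurs in $Y$. We have $[x_{\gamma_i}(c),x_{\beta_i}(d)]=x_\theta(\pm cd)$, and $X_{\gamma_i}$ centralizes $X_\theta$ and $X_{\beta_j}$ for $j\neq i$. It follows that every character of $X_{\beta_1}X_{\beta_3}X_{\beta_4}$ occurs in $Y$. For $q\geq3$ one of them has trivial stabilizer in $S$. Hence $q=2$.

The characters of $\U_2/X_\theta$ are the tensors in $\F_2^2\otimes\F_2^2\otimes\F_2^2$. The Levi subgroup $SL_2(2)^3$ acts on them naturally, and $S$ permutes the factors. Let $x,y$ be a basis of $\F_2^2$. There are seven nonzero orbits of $SL_2(2)^3$. Three of them, of sizes $27$, $54$, $108$, are represented by
$$
x\otimes x\otimes x,\qquad x\otimes x\otimes y+x\otimes y\otimes x+y\otimes x\otimes x,\qquad x\otimes x\otimes x+y\otimes y\otimes y.
$$
Three orbits of size 18 consist of the products of a vector and a nonsingular matrix. The last orbit, of size 12, is that of the form ${\rm Tr}(abc)$ on $\F_4$; all slices of its tensors are nonsingular matrices.

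A tensor in one of the first three orbits canonically determines a nonzero vector in each factor (for the representatives above, $x$, $x$ and $x+y$ respectively). Moving these to three different vectors gives a tensor with trivial stabilizer in $S$. In the next three orbits we achieve the same by taking a nonsymmetric matrix. So only the zero tensor and the last orbit can occur in $Y^{X_\theta}$.

The group $P_1\la\s\ra$ is the semidirect product of $\U_1\cong\F_2^6$ and $O_6^+(2)\cong\Sym_8$. A nontrivial character of $\U_1$ is a singular or a nonsingular vector of the dual quadratic space. The restriction of a tensor to $(\U_1\cap\U_2)/X_\theta$ is one of its slices. Every singular character is conjugate to the one supported on $X_{\beta_1}$, which gives a slice of rank one. Hence singular characters do not occur in $Y$, and it follows that $Y^{\U_2}\subseteq Y^{\U_1}$. On $Y^{\U_1}$ only tensors with a zero slice occur, so $\U_2$ acts trivially there, and then so does the simple group $P_1/\U_1$. Thus $Y^{\U_2}=Y^{\U_1}=Y^{P_1}$. This space is $S$-invariant, so it is fixed by $\la P_1,P_3\ra=\Gamma$. We conclude that
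\begin{equation}\label{cusp}
Y^{\U_i}=0\qquad(i=1,2,3,4),
\end{equation}
and that $Y=\bigoplus Y_\chi$, where $\chi$ runs over the 28 nonsingular characters of $\U_1$. These correspond to the pairs of the eight points permuted by $\Sym_8$.

Let $\chi$ be supported on the roots $\varepsilon_1\pm\varepsilon_3$. Its stabilizer is $\Sym_2\times\Sym_6$, and $\s$ is a transposition in $\Sym_6$. Put $g_i=x_{\gamma_i}(1)$. The elements $g_3,g_4$ act trivially on $Y_\chi$, while $g_1$ moves $\chi$. For $z\in Y_\chi$, the vector $z-g_1z$ has eigenvalues $-1,1,1$ for $g_1,g_3,g_4$. By Lemma \ref{orbit} it is fixed by $\s$, and therefore $\s z=z$. So $\Sym_6$ acts trivially on $Y_\chi$.

Consequently $Y$ is, over $P_1\la\s\ra$, a sum of copies of two induced modules $I_+$ and $I_-$ of dimension 28, where the sign is that of $\Sym_2$ on $Y_\chi$. For an involution, consider the multiplicity of the eigenvalue $1$ minus that of $-1$. For $g_3\in\U_1$ this number is $12-16=-4$ on both modules. For $g_1$, which has cycle type $2^4$, it is $\pm4$ on $I_\pm$. Since $g_1$ and $g_3$ are conjugate, $I_+$ does not occur.

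The module $I_-$ remains irreducible over $P_1\cap P_3$, because this group contains $\U_1$ and acts on the eight points as the doubly transitive group $AGL_3(2)$. By symmetry, the same statements hold with $P_1$ and $P_3$ interchanged. So for any two modules $Y,Y'$ of the kind considered we have
$$
\Hom_{P_1}(Y,Y')=\Hom_{P_1\cap P_3}(Y,Y')=\Hom_{P_3}(Y,Y')=\Hom_\Gamma(Y,Y').
$$
Hence all of them are multiples of one irreducible $\Gamma$-module of dimension 28. The restriction of the adjoint module of $P\Omega_8^+(p)S$ has dimension 28 and a composition factor on which $\Gamma$ is nontrivial. So it is absolutely irreducible, and we may take its scalar extension as $Y'$. Then $Y=Y'\otimes J$. Lemma \ref{orbit}, applied to the eigenvalues $-1,1,1$ in both $Y$ and $Y'$, shows that $J$ is trivial.

Finally, \eqref{cusp} implies that every proper parabolic subgroup has zero cohomology with coefficients in $N$. The building of $\Gamma$ is 2-connected, so the spectral sequence of the action on it gives $H^i(\Gamma,N)=0$ for $i\leq2$. Hence $H^2(\Gamma S,N)=0$.
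\end{dem}

\section{The coordinate ring}

Let $F=\F_q$ have characteristic $p$. Let $V$ be a quadratic space over $F$ with hyperbolic basis $e_1,f_1,\dots,e_4,f_4$, quadratic form $n$ and polar form $(x|y)$. Put
$$
X=\{v\in V\,|\,n(v)=1\},\qquad\tau_vx=x-(x|v)v\quad(v\in X).
$$
The elements of $X$ are called {\em unit vectors}. The reflections $\tau_v$ generate a group $O$, which is $O(V)$ for even $q$ and the kernel of the spinor norm for odd $q$. We identify $\Gamma\la\s\ra$ with $O/\{\pm1\}$ so that $\s$ is one of the $\tau_v$. The group $O$ acts by conjugation on
$$
\Lambda=\{\xi\in{\rm End}\,V\,|\,(\xi x|x)=0\text{ for all }x\}.
$$
This space is spanned by the maps $x\wedge y:z\mapsto(y|z)x-(x|z)y$. We write $e=e_1$ and $V_0=\la e_1,f_1\ra^\perp$. For a singular vector $r$ and $x\in r^\perp$, the Eichler transformation is denoted by $\eta_{r,x}$; it is additive in $x$, and $\tau_{x+r}\tau_x=\eta_{r,\pm x}$ if $n(x)=1$.

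In the rest of this section $q\geq3$, and ``independent'' means linearly independent.

\begin{lemma}\label{orth}
{\rm(a)} For $m\leq4$, there are $m$ independent unit vectors with any prescribed pairwise inner products. For $m\leq3$, such $m$-tuples form one $O$-orbit.

{\rm(b)} The stabilizer in $O$ of two independent unit vectors $v,w$ is generated by the $\tau_y$ with $y\in X$, $y\perp v,w$ and $y\notin\la v,w\ra$.

{\rm(c)} The space $e^\perp$ has a basis $v_1,\dots,v_7$ of unit vectors whose reflections generate the stabilizer $O_e$. The index of $O_e$ in $O$ is prime to $p$.
\end{lemma}
\begin{dem}
(a) Every quadratic space of dimension at most 4 embeds in $V$. Transitivity follows from Witt's theorem. For odd $q$ the spinor norm can be corrected in the orthogonal complement, which contains a nondegenerate plane.

(b) If $\la v,w\ra$ is nondegenerate, the stabilizer is $\Omega_6^\pm(q)\la\tau_y\ra$, and $\Omega_6^\pm(q)$ is quasisimple. Otherwise $\la v,w\ra=\la v,r\ra$ with $r$ singular and orthogonal to $v$. The stabilizer is then generated by the $\eta_{r,x}$ with $x\perp v,r$, and by a subgroup $\Omega_5(q)\la\tau_y\ra$, where $\Omega_5(q)\cong PSp_4(q)$ is simple. The $\eta_{r,x}$ are products of elements $\tau_{y+cr}\tau_y$ with $c\in F$. In both cases the claim follows.

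(c) Let $\zeta$ generate $F^\times$, and let $V_1=\la e_3,f_3,e_4,f_4\ra$. The unit vectors
$$
v_1=e_3+f_3,\quad v_2=e_4+f_4+\zeta e_3,\quad v_3=e_3+f_3+e_4,\quad v_4=e_4+f_4
$$
form a basis of $V_1$ with connected nonorthogonality graph, and $(v_1|v_2)=\zeta$. Put $v_5=v_1+e_2$, $v_6=v_1+f_2$, $v_7=v_1+e$, and let $H$ be generated by the seven reflections. The set $\{x\in V_1\,|\,\eta_{e_2,x}\in H\}$ is an additive group. It contains $v_1$, and with $x$ it contains $(x|v_i)v_i$ for $i\leq4$. So it contains $\F_p[\zeta^2]v_1=Fv_1$, and by connectedness it equals $V_1$. The same holds for $f_2$, and hence $H$ contains $\Omega(V_0)$. As $\eta_{e,v_1}\in H$, we get $\eta_{e,x}\in H$ for all $x\in V_0$. Thus $H=O_e$, which has index $(q^4-1)(q^3+1)$.
\end{dem}

\begin{defi}
Let $\tO$ be an extension of $O$ by the module $\Lambda$. A {\bf lifted sphere} for $\tO$ is an $\tO$-set $\tX$ with an equivariant map $\tv\mapsto v$ onto $X$ and an equivariant map $\tv\mapsto\tau_{\tv}$ into $\tO$, such that:
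\begin{itemize}
\item[{\rm(S1)}] $\Lambda$ is transitive on each fibre, and the stabilizer of $\tv$ in $\Lambda$ is $\Lambda_v=\{\xi\,|\,\xi v=0\}$;
\item[{\rm(S2)}] $\tau_{\tv}$ is an involution lying over $\tau_v$;
\item[{\rm(S3)}] any two independent orthogonal unit vectors have lifts $\tv,\tw$ with $\tau_{\tv}\tw=\tw$ and $\tau_{\tw}\tv=\tv$.
\end{itemize}
\end{defi}

Fix a lifted sphere. By (S1), the fibre over $v$ is an affine space over $v^\perp$, in which $\xi\tv=\tv+\xi v$. Conjugating $\tau_{\tw}$ by an element $\xi$ with $\xi w=u'$, we find
\begin{equation}\label{deriv}
\tau_{\tw+u'}(\tv+u)=\tau_{\tw}\tv+\tau_wu-(v|u')w-(v|w)u'.
\end{equation}
If $x_1,\dots,x_m\in X$ are independent and $u_i\in x_i^\perp$, then extending an alternating form shows that
\begin{equation}\label{skew}
\xi x_i=u_i\ \text{ for some }\xi\in\Lambda\iff(u_i|x_j)+(x_i|u_j)=0\ \text{ for all }i<j.
\end{equation}
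Moreover, the expressions on the right take all possible systems of values as the $u_i$ vary.

Let $R$ be the set of $\tO$-orbits of pairs $(\tv,\tw)$ with $v,w$ independent. Denote the orbit of a pair by $\la\tv,\tw\ra$. The inner product $(v|w)$ defines a map $a\mapsto\bar a$ from $R$ onto $F$.

\begin{lemma}\label{gram}
The additive group of $F$ acts simply transitively on each fibre of $R\to F$, by the rule
$$
\la\tv,\tw\ra\dotplus\big((u|w)+(v|u')\big)=\la\tv+u,\tw+u'\ra.
$$
The three brackets of the lifts of three independent vectors determine the triple up to the action of $\tO$. The six brackets of the lifts of four independent vectors can be prescribed arbitrarily.
\end{lemma}
\begin{dem}
By \eqref{skew}, the $\Lambda$-orbits of the pairs over $(v,w)$ form an affine line, on which the stabilizer of $(v,w)$ in $O$ acts by translations. Let $\tau_y$ be one of its generators from Lemma \ref{orth}(b), and $\tilde y$ a lift of $y$. By (S1) and (S3), $\tau_{\tilde y}$ fixes some lift of $v$ and some lift of $w$. Hence all these translations are trivial. Now apply Lemma \ref{orth}(a) and \eqref{skew}.
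\end{dem}

Let $0\in R$ be the bracket of a pair as in (S3). By \eqref{deriv}, for orthogonal independent $v,w$ the three conditions $\la\tv,\tw\ra=0$, $\tau_{\tw}\tv=\tv$ and $\tau_{\tv}\tw=\tw$ are equivalent.

\begin{pro}\label{ring}
The set $R$ has a structure of a commutative unital ring such that $a\mapsto\bar a$ is a homomorphism. Its kernel $I$ is identified with the $R$-module $F$ by $\alpha\mapsto0\dotplus\alpha$, and then $a\dotplus\alpha=a+\alpha$. For independent $v,w,z$ we have $\la\tv,\tw\ra=\la\tw,\tv\ra$ and
\begin{equation}\label{refl}
\la\tau_{\tw}\tv,\tw\ra=-\la\tv,\tw\ra,\qquad\la\tau_{\tw}\tv,\tz\ra=\la\tv,\tz\ra-\la\tv,\tw\ra\la\tw,\tz\ra.
\end{equation}
\end{pro}
\begin{dem}
By Lemma \ref{gram} there is a ternary operation $\Phi$ on $R$ such that
$$
\la\tau_{\tw}\tv,\tz\ra=\Phi\big(\la\tv,\tz\ra,\la\tv,\tw\ra,\la\tw,\tz\ra\big).
$$
The element $\Phi(a,b,c)$ lies over $\bar a-\bar b\bar c$, and \eqref{deriv} gives
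\begin{equation}\label{lin}
\Phi(a\dotplus\alpha,b\dotplus\beta,c\dotplus\gamma)=\Phi(a,b,c)\dotplus(\alpha-\beta\bar c-\bar b\gamma).
\end{equation}
Since $\la\tau_{\tw}\tv,\tz\ra=\la\tv,\tau_{\tw}\tz\ra$, we also have $\Phi(a,0,c)=\Phi(a,b,0)=a$.

Take lifts of four independent vectors $v,w,u,z$, and put
$$
a=\la\tv,\tz\ra,\ \ b=\la\tv,\tw\ra,\ \ c=\la\tw,\tz\ra,\ \ d=\la\tw,\tilde u\ra,\ \ x=\la\tv,\tilde u\ra,\ \ y=\la\tilde u,\tz\ra.
$$
Expanding both sides of $\la\tau_{\tilde u}\tau_{\tw}\tv,\tz\ra=\la\tau_{\tw}\tv,\tau_{\tilde u}\tz\ra$, we obtain
\begin{equation}\label{four}
\Phi\big(\Phi(a,b,c),\Phi(x,b,d),y\big)=\Phi\big(\Phi(a,x,y),b,\Phi(c,d,y)\big).
\end{equation}
By Lemma \ref{gram}, this is an identity on $R$.

By \eqref{lin}, the maps $a\mapsto\Phi(a,b,c)$ are permutations of $R$, and $c\mapsto\Phi(0,b,c)$ is bijective when $\bar b\neq0$. Setting $d=0$ in \eqref{four} shows that these permutations commute. So they generate a transitive abelian group, which is necessarily regular. Identify it with $R$ by means of the point $0$, and define $bc=-\Phi(0,b,c)$. Then $\Phi(a,b,c)=a-bc$, and \eqref{four} becomes
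$$
bc+(x-bd)y=xy+b(c-dy).
$$
For $x=c=0$ this reads $(-bd)y=b(-dy)$. Every element of $R$ is of the form $-bd$. Hence the cases $c=0$ and $x=0$ give the two distributive laws, and associativity follows.

The statements on $I$ follow from \eqref{lin}, which also shows that $I$ is central. A lift of $1\in F$ is not a zero divisor in the finite ring $R$, so $R$ is unital. As $R$ is generated by $I$ and one more element, it is commutative.

The first formula in \eqref{refl} follows by applying the second one twice, since $\tau_{\tw}^2=1$. Finally, define $\la\tv,\tw\ra^*=\la\tw,\tv\ra$. Then $0^*=0$, and the equality $\la\tz,\tau_{\tw}\tv\ra=\la\tau_{\tw}\tz,\tv\ra$ gives $(a-bc)^*=a^*-c^*b^*$. So $*$ is an automorphism of $R$, and it is trivial on $I$ and on $R/I$. The map $a\mapsto a^*-a$ induces a derivation of the finite field $F$, and therefore vanishes.
\end{dem}

We call $R$ the {\em coordinate ring} of $\tX$, and put $\kappa(\tX)=p\cdot1\in I=F$. Teichm\"uller representatives define a homomorphism $W_2(F)\to R$. Through it, $R$ is the quotient of the split null extension $W_2(F)\oplus I$ by the relation $p=\kappa(\tX)$. Thus $\kappa(\tX)$ determines $R$, together with the identifications $R/I=F$ and $I=F$.

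\begin{pro}\label{compare}
Let $\tO,\tO'$ have lifted spheres with the same invariant $\kappa$. Then the vectors $v_i$ of Lemma {\rm\ref{orth}(c)} have lifts $\tv_i,\tv_i'$ such that the subgroup $H$ of $\tO\times\tO'$ generated by the pairs $(\tau_{\tv_i},\tau_{\tv_i'})$ meets $\Lambda\times\Lambda$ inside the diagonal.
\end{pro}
\begin{dem}
Identify the two coordinate rings, and choose the lifts so that $\la\tv_i,\tv_j\ra=\la\tv_i',\tv_j'\ra$ for $i\neq j$. Let $z\in X\setminus e^\perp$. The pairing between $z^\perp$ and $e^\perp$ is nondegenerate. So the seven coordinates $\la\tz,\tv_i\ra$ identify the fibre over $z$ with the set of all lifts to $R^7$ of the row $((z|v_i))_i$. Match $\tz$ with the lift $\tz'$ of $z$ that has the same coordinates. By \eqref{refl}, $H$ preserves this matching. If $(\xi,\xi')\in H\cap(\Lambda\times\Lambda)$, then $\tz+\xi z$ is matched with $\tz'+\xi'z$, and so $\xi z=\xi'z$. These vectors $z$ span $V$. Hence $\xi=\xi'$.
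\end{dem}

\section{Extensions of the adjoint module}

In this section $N$ is the adjoint module of $\Gamma S$. Let $\T\subseteq H^2(\Gamma S,N)$ be the set of classes of the groups $GS$, where $G$ has triality and is an extension of $\Gamma$ by $N$. We will prove the following bound.

\begin{pro}\label{count}
If $q\geq3$, then $|\T|\leq q$. If $q=2$, then $\T=\{0\}$.
\end{pro}

\begin{lemma}\label{inj}
The natural map $H^2(\Gamma S,N)\to H^2(O,N)$ is injective.
\end{lemma}
\begin{dem}
For $p\neq3$ this holds because $|\Gamma S:\Gamma\la\s\ra|=3$ and the order of $\{\pm1\}$ is prime to $p$. For $p=3$ it suffices to show that $H^1(\Gamma,N)=0$, since then restriction to $\Gamma$ is injective.

The roots form three subsystems of type $4A_1$. Let $K$ be generated by the root subgroups of one of them. Over $K$, the module $N$ is the sum of the adjoint modules of the four factors and a module on which a central involution acts as $-1$. We have $H^1(SL_2(F),sl_2(F))=0$ by \cite[Lemma 2.48]{DDT}, so $H^0(K,N)=H^1(K,N)=0$. Let $\Theta$ be the 2-group generated by the torus elements $h_\alpha(-1)$ and a standard representative of the element $-1$ of the Weyl group. It normalizes $K$, and $N^\Theta=0$. After subtracting an inner derivation, any derivation $\Gamma\to N$ vanishes on $\Theta$. It is inner on $K\Theta$, hence zero there. The three groups $K$ generate $\Gamma$.
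\end{dem}

\subsection{Odd characteristic}

Here $N=\Lambda$. Let $\tO$ be any extension of $O$ by $\Lambda$. Let $\tX$ consist of the pairs $(v,s)$, where $v\in X$ and $s\in\tO$ is an involution over $\tau_v$, and put $\tau_{(v,s)}=s$. The involutions over $\tau_v$ form one $\Lambda$-class, and the centralizer of $\tau_v$ in $\Lambda$ is $\Lambda_v$. For orthogonal $v,w$, the four-group $\la\tau_v,\tau_w\ra$ lifts to $\tO$. Thus $\tX$ is a lifted sphere.

If two extensions have the same $\kappa$, their Baer difference splits over $O_e$ by Proposition \ref{compare}. As $O_e$ has index prime to $p$, the two classes are equal. Hence $|H^2(O,\Lambda)|\leq q$, and Lemma \ref{inj} proves Proposition \ref{count} for odd $q$.

\subsection{Characteristic 2}

Now $\Lambda$ contains the scalars $F1$, and $N=\Lambda'/F1$, where $\Lambda'$ is the kernel of the linear form $x\wedge y\mapsto(x|y)$. Take a class in $\T$, represented by $G$. The group $G\la\s\ra$ is an extension of $O$ by $N$. It embeds in the induced extension $\widehat O$ of $O$ by $\Lambda/F1$.

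Let $D$ be the conjugacy class of $\s$ in $G\la\s\ra$. By \eqref{cover}, the elements $\hat v\in D$ over a given $\tau_v$ form one $N$-class. The commutator of $\tau_v$ with $N$ and its commutator with $\Lambda/F1$ both equal $v\wedge v^\perp\cong v^\perp/Fv$. So $D$ is also a conjugacy class of $\widehat O$, and its fibre over $\tau_v$ is an affine space over $v^\perp/Fv$. We write $\hat v+\xi v$ for the conjugate of $\hat v$ by $\xi$. Formula \eqref{deriv} holds for the conjugation action on $D$, by the same calculation.

\begin{lemma}\label{commute}
If $v\neq w$ are orthogonal unit vectors, then $\hat v\hat w\hat v=\hat w+d(\hat v,\hat w)v$ for some $d(\hat v,\hat w)\in F$, and
$$
d(\hat v+u,\hat w+u')=d(\hat v,\hat w)+(u|w)+(v|u').
$$
In particular, the commuting pairs over $(v,w)$ form one nonempty $\Lambda$-orbit.
\end{lemma}
\begin{dem}
Write $\hat v\hat w\hat v=\hat w+y$. From $\hat v^2=1$ we get $(y|v)=0$. By \eqref{deriv}, changing the lifts adds $((u|w)+(v|u'))v$ to $y$. So the image of $y$ in $\la v,w\ra^\perp/\la v,w\ra$ depends only on $v,w$. It is therefore fixed by the stabilizer of $v$ and $w$, which induces $Sp_4(q)$ on this space. Hence it is zero. The last claim follows from \eqref{skew}.
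\end{dem}

{\em Let $q=2$.} We may identify $V$ with the root lattice $E_8$ modulo 2, and then $O=W(E_8)/\{\pm1\}$. The simple roots give a basis $w_1,\dots,w_8$ of unit vectors. By Lemma \ref{commute} we can choose lifts $\hat w_i$, one after another, so that the lifts of orthogonal vectors commute.

Suppose that $(v|w)=1$. Then all pairs of lifts of $(v,w)$ are conjugate. This follows from \eqref{skew}, since $u$ matters only modulo $Fv$. For one pair put $r=\hat v\hat w$; then $r^6=1$. The element $\hat vr^4=r^{-2}\hat vr^2$ of $D$ lies over $\tau_w$, and its product with $\hat v$ has order 3. So the product of any two lifts has order 3.

The $\hat w_i$ thus satisfy the Coxeter relations and define a homomorphism $W(E_8)\to G\la\s\ra$. It sends $-1$ into $N^O=0$. Hence $G\la\s\ra$ splits over $N$, and Lemma \ref{inj} proves Proposition \ref{count} for $q=2$.

\medskip

{\em Let $q\geq4$.} To obtain a lifted sphere we have to restore the scalars. Let $P\leq O$ and $\mathfrak p\subseteq\Lambda$ be the stabilizers of the line $Fe$.

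\begin{lemma}\label{para}
$H^2(P,\Lambda/\mathfrak p)=0$.
\end{lemma}
\begin{dem}
We have $P=A\rtimes(Z\times O(V_0))$, where $A=\{\eta_{e,x}\}$ and $Z\cong F^\times$. Put $Y=\Lambda/\mathfrak p\cong\Hom(Fe,e^\perp/Fe)$. Both $A$ and $Y$ are copies of the $O(V_0)$-module $V_0$. An element $c\in Z$ acts as $c$ on $A$ and as $c^{-1}$ on $Y$, and $A$ acts trivially on $Y$.

Consider an extension of $P$ by $Y$, and let $B$ be the preimage of $A$. Squaring in $B$ is an equivariant map $\psi:V_0\to V_0$, quadratic over $\F_2$. The stabilizer of $x$ fixes $\psi(x)$, so $\psi(x)\in Fx$. For singular $x$, equivariance under $O(V_0)$ gives $\psi(cx)=c\psi(x)$, while equivariance under $Z$ gives $\psi(cx)=c^{-1}\psi(x)$. Hence $\psi(x)=0$. The third difference of $\psi$ along $e_2,f_2,e_3$ vanishes, so $\psi(e_2+f_2+e_3)=\psi(e_2+f_2)$, and both sides must be zero. All nonsingular vectors are conjugate under $Z\times O(V_0)$. Thus $\psi=0$, and $B$ is elementary abelian.

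The group $Z$ has odd order and has no fixed points on $B$. By the Frattini argument, the normalizer of a lift of $Z$ is a complement to $B$. It remains to split the $(Z\times O(V_0))$-module $B$ over $Y$. For $q>4$, the $\F_2Z$-modules $A$ and $Y$ have no common composition factor, and we are done.

Let $q=4$. Then $Z$ makes $B$ a vector space over $F$, with $B/Y=V_0$. The submodule $Y=\{\bar y\,|\,y\in V_0\}$ is the Frobenius twist of $V_0$, so $\tau_w\bar y=\bar y+(y|w)^2\bar w$. For a unit vector $w\in V_0$, the operator $\tau_w-1$ induces a linear map $w^\perp\to\overline{w^\perp}/F\bar w$, with $w^\perp$ taken in $V_0$. This map commutes with the stabilizer $Sp_4(4)\times\la\tau_w\ra$ of $w$. It is zero, because the natural module of $Sp_4(4)$ is not isomorphic to its twist. So $(\tau_w-1)B$ is spanned by $\bar w$ and a lift $s(w)$ of $w$. The stabilizer acts trivially on this plane, and therefore $s$ can be chosen equivariant. Write
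$$
(\tau_w-1)x=(x|w)s(w)+\lambda_w(x)\bar w\qquad(x\in B).
$$
The form $\lambda_w$ is linear, and $\lambda_w(\bar y)=(y|w)^2$. By Witt's theorem, $\lambda_w(s(v))=\varphi((v|w))$ for a function $\varphi:F\to F$, and $\varphi(0)=0$. Apply $\lambda_w$ to $s(\tau_uv)=\tau_us(v)$, where $u,v,w$ are unit vectors with $(v|w)=a$, $(u|v)=c$, $(u|w)=d$. We get
$$
\varphi(a+cd)=\varphi(a)+c\varphi(d)+\varphi(c)d^2\qquad(a,c,d\in F).
$$
Taking $c=1$ shows that $\varphi(1)=0$ and that $\varphi$ is additive. So $\varphi(a)=\beta(a+a^2)$ for some $\beta\in F$. Replacing $s(w)$ by $s(w)+\beta\bar w$ makes $\varphi=0$. The vectors $s(v)$ now span a submodule that maps onto $V_0$ and is annihilated by $\lambda_w$. It does not contain the irreducible module $Y$, so it is a complement.
\end{dem}

\begin{lemma}\label{sphere}
There is an extension $\tO$ of $O$ by $\Lambda$ with $\tO/F1=\widehat O$, which has a lifted sphere such that every $\tau_{\tv}$ maps into $D$.
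\end{lemma}
\begin{dem}
By Lemma \ref{para}, the restriction to $P$ of the class of $\widehat O$ comes from $H^2(P,\mathfrak p/F1)$. As $\mathfrak p=F1\oplus\{\xi\,|\,\xi e=0\}$, it lifts to $H^2(P,\Lambda)$. So the obstruction in $H^3(O,F1)$ to the existence of $\tO$ vanishes on $P$. It is zero, since $P$ has odd index. Let $\tilde\s\in\tO$ be a preimage of $\s$, lying over $\tau_v$. Adding a class inflated from $H^2(O/\Omega(V),F1)$, we may assume that $\tilde\s^2=1$.

Let $C$ be the preimage in $\tO$ of the centralizer of $\s$ in $\widehat O$. By \eqref{cover}, it is an extension of $Sp_6(q)\times\la\tau_v\ra$ by $\Lambda_v\oplus F1$. Commutation with $\tilde\s$ is a homomorphism $C\to F1$ that factors through the perfect group $Sp_6(q)$. Hence $C$ centralizes $\tilde\s$. The Schur multiplier of $Sp_6(q)$ is trivial, so
$$
C/\Lambda_v=F1\times Sp_6(q)\times\la\tilde\s\ra.
$$
Let $C_0$ be the preimage of the last two factors. Put $\tX=\tO/C_0$, and send $gC_0$ to $gv\in X$ and to $g\tilde\s g^{-1}\in\tO$. Then (S1) and (S2) hold, and $\tX/F1=D$.

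Let $\tilde x,\tilde y\in\tX$ lie over commuting elements of $D$, with $x\neq y$ orthogonal. Then $\tau_{\tilde x}\tilde y=\tilde y+cy$ for some $c\in F$. By Lemma \ref{commute} and Witt's theorem, all such ordered pairs in $D$ are conjugate, so $c$ is a constant. Multiplying every $\tau_{\tilde x}$ by the central element $c1\in\Lambda$ gives (S3).
\end{dem}

Choose such a lifted sphere for each class in $\T$. Suppose that two classes, represented by $G$ and $G'$, receive the same $\kappa$. The generators of the group $H$ in Proposition \ref{compare} map into $G\la\s\ra\times G'\la\s\ra$, and their images generate a subgroup that meets $N\times N$ inside the diagonal. So the difference of the two classes vanishes on $O_e$, hence on $O$. By Lemma \ref{inj} the classes are equal. This completes the proof of Proposition \ref{count}.

\section{The Main Theorem}

The symbol $\ltimes$ denotes the Moufang semidirect products of \cite{GZ3}, which are recalled in Section 8.

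\begin{theo}\label{main}
The nontrivial minimal extensions of finite simple noncyclic Moufang loops by abelian groups are, up to isomorphism, exactly the following loops.
\begin{itemize}
\item[{\rm(1)}] $PSL_2(q)\ltimes\F_q^2$ for $q\geq4$; \ $A_5\ltimes\F_p^2$ for $p\equiv\pm1\pmod{10}$; \ $A_5\ltimes\F_{p^2}^2$ for $p\equiv\pm3\pmod{10}$.
\item[{\rm(2)}] $M(q)\ltimes\F_q^7$ for odd $q$; \ $M(q)\ltimes\F_q^6$ for even $q$; \ $M(2)\ltimes\F_p^7$ for odd $p$.
\item[{\rm(3)}] The nonsplit central extension of $M(q)$ by $\Z/2\Z$, for $q$ odd or $q=2$.
\item[{\rm(4)}] $M(W_2(\F_q))$ for $q\geq3$.
\end{itemize}
These loops are pairwise nonisomorphic.
\end{theo}
\begin{dem}
Items (1)--(3) are the nontrivial minimal extensions found in \cite[Section 8]{GZ3}. Proposition \ref{witt} below shows that the loops (4) are nontrivial minimal extensions and do not split. In any extension under consideration, $U$ is the largest abelian normal subloop. So $Q$, $|U|$ and the existence of a complement are invariants of $E$, and they distinguish the loops in the list.

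Conversely, let $E$ be a nontrivial minimal extension of $Q$, and take $G,N$ as in Lemma \ref{reduce}. If $Q$ is a group, Proposition \ref{group} allows at most one loop for each pair $(Q,p)$ that occurs in (1), and none for other pairs. Here we use $A_5\cong PSL_2(4)\cong PSL_2(5)$.

Let $Q=M(q)$, so that $G/N=\Gamma$. If $\Gamma$ acts trivially on $N$, then $N$ is a nontrivial $S$-quotient of the Schur multiplier. Hence $q$ is odd or $q=2$, and $G$ is the universal cover of $\Gamma$. The action of $S$ lifts to $G$ uniquely. So there is only one such loop, and it has $|U|=2$.

Otherwise Proposition \ref{modules} applies. In case (b), Lemma \ref{rigid} gives $G\cong N\rtimes\Gamma$, so there is only one loop for each odd $p$.

In case (a), $|U|$ is $q^7$ or $q^6$, and (R1) holds. We check (R2) for even $q$. Let $\s=\tau_v$. The elements of $C_N(\s)$ are represented by operators that preserve $Fv$, and so they act on the symplectic space $v^\perp/Fv$. This identifies $C_N(\s)/[N,\s]$ with the exterior square of $v^\perp/Fv$ modulo its invariant line. The latter is the irreducible $Sp_6(q)$-module of dimension 14, so (R2) holds. By Lemma \ref{rigid}, $E$ is determined by the class of $GS$ in $\T$. The group $\F_q^\times$ acts on $N$ by module automorphisms, and it acts freely on $\T\setminus\{0\}$. Proportional classes give isomorphic loops. By Proposition \ref{count}, there are at most two loops if $q\geq3$, and at most one if $q=2$.

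In every case the upper bound is attained by the loops in the list.
\end{dem}

\begin{coro}
The Grishkov--Zavarnitsine list {\rm(1)--(3)} is complete for $Q$ if and only if $Q$ is a group or $Q=M(2)$. The smallest loop missing from it is $M(\Z/9\Z)$, of order $3^7\cdot1080$.
\end{coro}

\section{Examples}

\subsection{Extensions coming from the Cayley bimodule}

Over a finite field $F$, the algebra $\OO(F)$ contains the six-dimensional subalgebra $M_2(F)\oplus\Cay$, where $\Cay$ is the Cayley bimodule and $\Cay^2=0$ (see \cite{LS}). For a quasisimple subgroup $H$ of $SL_2(F)$, the elements $h+m$ with $h\in H$ and $m\in\Cay$ form a Moufang loop. Taking $F$ as small as possible and factoring by $\{\pm1\}$ gives the loops (1) of Theorem \ref{main}; compare \cite[Section 6]{GZ3}.

\subsection{Octonions over local rings}

The ring $\F_q[\epsilon]$ of dual numbers gives the split extension $M(\F_q[\epsilon])$, which is $M(q)\ltimes\F_q^7$ or $M(q)\ltimes\F_q^6$. The preimage of $M(2)$ in $M(\F_p[\epsilon])$ is $M(2)\ltimes\F_p^7$. The only other commutative local ring of order $q^2$ with residue field $\F_q$ is $W_2(\F_q)$.

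\begin{pro}\label{witt}
The loop $M(W_2(\F_q))$ is a nontrivial minimal extension of $M(q)$. For $q\geq3$ it does not split.
\end{pro}
\begin{dem}
Put $R=W_2(\F_q)$. Reduction modulo $p$ maps $M(R)$ onto $M(q)$, since the quadric $n=1$ is smooth. The kernel $U$ consists of the classes of the elements $1+pa$ with $p\,t(a)=0$. It is the additive group of octonions of trace zero over $\F_q$, taken modulo scalars if $p=2$. The inner mappings act on it as $\Omega_7(q)$ or $Sp_6(q)$ on the natural module (see \cite{NV}), and this action is nontrivial and irreducible over $\F_p$. So the extension is minimal and nontrivial.

Suppose that $q\geq3$ and that $U$ has a complement. Let $L$ be the preimage of this complement in the loop of elements of norm one. For $0\neq m\in\Cay\subset\OO(\F_q)$, the element $1+m$ has order $p$. If $x$ is any lift of it, then $1$ and $x$ are linearly independent over $R$, and $x^2=t(x)x-1$.

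For odd $p$, reduction maps $L$ isomorphically onto the loop of elements of norm one in $\OO(\F_q)$. So the lift $x\in L$ of $1+m$ satisfies $x^p=1$. Let $p\geq5$ and $y=x-1$. Then $y^2=(t(x)-2)x$ is divisible by $p$, and $x^p=1+py\neq1$, a contradiction.

Let $p=3$. The formula $x^3=(t(x)^2-1)x-t(x)$ forces $t(x)=-1$. Take the lifts $x,x'\in L$ of $1+m$ and $1+m'$, where $m,m'$ is a basis of $\Cay$. Then $x$, $x'$, $xx'$ and $xx'^{-1}$ all have trace $-1$. The identity $t(xx')+t(xx'^{-1})=t(x)t(x')$ gives $3=0$ in $R$, which is false.

Let $p=2$. Then $L$ is a central extension of $M(q)$ by the elementary abelian group $1+2R$. The second half of the proof of Theorem \ref{main}, which bounds the number of extensions and does not use the present proposition, shows that for $q\geq4$ every extension of $M(q)$ by a group of order 2 is a direct product. By induction, $L$ splits over $1+2R$. So $1+m$ has a lift $x$ with $x^2=1$. Then $t(x)x=2$, and independence gives $2=0$ in $R$, which is false.
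\end{dem}

For $q=2$ the extension does split, in agreement with Theorem \ref{main}. The 240 units of Coxeter's integral octonions, reduced modulo 4, give a complement in $M(\Z/4\Z)$.

\section{Open questions}

{\bf 1.} Which irreducible modules with triality occur when the loop $Q$ is not simple? Lemma \ref{orbit} is still available, but there are further examples, such as the abelian minimal normal subloops of Chein's doubles of groups. An answer would describe the abelian chief factors of all finite Moufang loops.

\medskip

{\bf 2.} The proof of Proposition \ref{ring} uses a kernel with only one adjoint layer. Let $E$ be a perfect finite Moufang loop with quotient $M(q)$, $q$ odd, and suppose that every chief factor of the kernel is the module $\F_q^7$. Is $E$ isomorphic to $M(R)$ for a finite commutative local ring $R$? Theorem \ref{main} gives a positive answer when there is one such factor.

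\end{document}
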